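# Instanton dimensions of Dehn fillings of arbitrary 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ye proved a formula for the dimension of the framed instanton homology of surgeries on a knot in $S^3$, over any field, with one possible exceptional even slope. We prove such a formula for every knot in every closed oriented 3-manifold, with any bundle, over any field and over $\mathbb Z/k$. When 2 is invertible, we show that only the rational longitude can be exceptional. In odd characteristic this is new even for knots in $S^3$. It rests on an adjunction inequality valid whenever 2 is invertible.

## 1. Introduction

### Known results

Let $K\subset S^3$ be a knot and $\mathbb K$ a field. Li and Ye [LY, Theorem 1.1] proved that there are integers $r_{\mathbb K}(K)$ and $\nu^\sharp_{\mathbb K}(K)$ such that
$$\dim I^\sharp(S^3_{p/q}(K),\omega;\mathbb K)=q\,r_{\mathbb K}(K)+|p-q\,\nu^\sharp_{\mathbb K}(K)|\tag{1}$$
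for every bundle $\omega$, unless $p/q=\nu^\sharp_{\mathbb K}(K)$ and this integer is even. In that case the two bundles give dimensions $r_{\mathbb K}(K)$ and $r_{\mathbb K}(K)+2$.

More is known for two fields.

- Over $\mathbb C$, the formula is due to Baldwin and Sivek [BS1, BS2]. They showed that $\nu^\sharp_{\mathbb C}$ is zero or odd, and bounded it by the slice genus. Their proofs use a decomposition of cobordism maps and an adjunction inequality established over $\mathbb C$ [BS3].
- Over $\mathbb F_2$, Ghosh and Miller Eismeier [GM] obtained the formula independently. They showed that both integers are divisible by 4, and that the trivial bundle gives the larger group.

For knots in other 3-manifolds there are mapping cone formulas over $\mathbb C$ [LY2]. I know of no earlier analogue of (1) for general 3-manifolds, over any field.

### New results

Throughout, $R$ is a field or $\mathbb Z/k$ with $k\ge2$, and $\ell$ denotes the length of an $R$-module. Over a field, length is dimension.

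Let $M$ be a compact connected oriented 3-manifold whose boundary is a torus, and let $\omega$ be a closed 1-manifold in its interior. For a slope $\alpha$, let $Y_\alpha$ be the Dehn filling and $K_\alpha$ the core of the filling torus. Put
$$d_0(\alpha)=\ell\, I^\sharp(Y_\alpha,\omega;R),\qquad d_1(\alpha)=\ell\, I^\sharp(Y_\alpha,\omega+K_\alpha;R).$$
Write $\Delta(p/q,p'/q')=|pq'-p'q|$ for the distance between slopes.

**Theorem A.** *There are integers $m_\beta\ge0$, indexed by slopes and zero for all but finitely many $\beta$, and integers $e_0(\alpha),e_1(\alpha)\geq 0$, such that for every slope $\alpha$ and $\epsilon\in\{0,1\}$,*
$$d_\epsilon(\alpha)=\sum_\beta m_\beta\,\Delta(\alpha,\beta)+2e_\epsilon(\alpha),\qquad e_0(\alpha)+e_1(\alpha)\le m_\alpha .$$

Write $\|\alpha\|=\sum_\beta m_\beta\Delta(\alpha,\beta)$. This extends to a seminorm on $H_1(\partial M;\mathbb R)$. Call $\alpha$ *exceptional* if $e_0(\alpha)+e_1(\alpha)>0$. By Theorem A there are finitely many exceptional slopes.

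**Theorem B.** *Let $\alpha$ be exceptional.*

*(a) If 2 is invertible in $R$, then $\alpha$ is the rational longitude of $M$.*

*(b) If $R$ is a field of characteristic 2, then $[K_\alpha]\ne0$ in $H_1(Y_\alpha;\mathbb F_2)$.*

For a knot in any integer homology sphere, the dimension of $I^\sharp$ of $p/q$-surgery is therefore a fixed finite sum $\sum_i m_i|pq_i-qp_i|$. This holds for all $p\neq0$ in characteristic other than 2, and for all odd $p$ in characteristic 2.

**Theorem C.** *Suppose 2 is invertible in $R$. If a cobordism $W$ contains a closed connected oriented embedded surface $\Sigma$ of genus $g\ge1$ with $\Sigma\cdot\Sigma\ge2g-1$, then $I^\sharp(W,\zeta;R)=0$ for every bundle $\zeta$.*

For $R=\mathbb C$ and $b_1(W)=0$, this follows from [BS3, Theorem 1.16].

Theorems B and C sharpen the Li–Ye theorem in its original setting.

**Corollary D.** *Let $K\subset S^3$ and $\operatorname{char}\mathbb K\ne2$.*

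1. *Formula (1) holds for every nonzero slope, and $\nu^\sharp_{\mathbb K}(K)$ is zero or odd.*
2. *If $K$ is not slice, then $|\nu^\sharp_{\mathbb K}(K)|\le2g_4(K)-1$.*
3. *If $K$ is nontrivial and has a positive lens space surgery, then $r_{\mathbb K}(K)=\nu^\sharp_{\mathbb K}(K)=2g(K)-1$. No surgery on such a knot has odd torsion in $I^\sharp(\,\cdot\,;\mathbb Z)$.*

Part 2 extends [LY, Proposition 1.9], which treats Seifert genus one. Part 3 answers [LY, Question 1.11] for these knots.

**Corollary E.** *For a rational homology sphere $Y$, the ungraded group $I^\sharp(Y,\omega;\mathbb Z[1/2])$ is independent of $\omega$ up to isomorphism.*

**Corollary F.** *Let $b_1(M)=1$, and identify the slopes other than the rational longitude with $\mathbb Q$, placing the rational longitude at infinity. If $\operatorname{char}\mathbb K\ne2$, the set of those slopes with $\dim I^\sharp(Y_\alpha;\mathbb K)=|H_1(Y_\alpha)|$ is empty, all of $\mathbb Q$, or $[x,y]\cap\mathbb Q$ for rationals $x\le y$. In characteristic 2 the same holds, except that endpoints may be missing.*

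Corollary F is the instanton analogue of a theorem of J. and S. Rasmussen [RR]. The shape of Theorem A was suggested by the immersed curves of Hanselman, Rasmussen and Watson [HRW]. No Heegaard Floer theory is used in the proofs.

The idea of combining exact triangles with relations from embedded spheres comes from [LY]. The argument there depends on having a filling with one-dimensional homology. We replace that hypothesis with two arguments. First, the fillings adjacent to a fixed slope form a graded $R[s,t]$-module whose middle Koszul cohomology vanishes (§4). Second, a rank argument on the Farey tree gives piecewise linearity (§5).

## 2. Input from gauge theory

Closed 3-manifolds and cobordisms are connected and oriented. Bundles are specified by unoriented curves $\omega$ and surfaces $\zeta$. We suppress the coefficients, the base points and the framed arcs joining them. We use the following known facts.

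**(G1) Functoriality** ([KM1, §4], [Sc, §7], [LY, Lemma 2.1]). The module $I^\sharp(Y,\omega)$ is the homology of a finitely generated free $\mathbb Z/2$-graded complex over $\mathbb Z$, tensored with $R$. Cobordism maps are defined up to sign and respect composition. If $\partial\zeta=\partial\zeta'$ and $[\zeta+\zeta']=0\in H_2(W;\mathbb F_2)$, then $I^\sharp(W,\zeta)=\pm I^\sharp(W,\zeta')$.

In particular, by tubing $\zeta$ we can make it meet a given closed connected surface in at most one point.

**(G2) Floer's triangle** ([Sc, Theorem 2.1 and §7.5], [LY, Lemma 3.2]). For a framed knot $K\subset Y\setminus\omega$ with meridian $\mu$, the 2-handle cobordisms induce an exact triangle
$$I^\sharp(Y,\omega)\to I^\sharp(Y_0(K),\omega+\mu)\to I^\sharp(Y_1(K),\omega)\to I^\sharp(Y,\omega).$$
The three bundles are $\omega\times I$ plus, respectively, the cocore, the core, and nothing.

**(G3) Spheres** ([LY, Lemma 4.1], collecting results of [KM2, Sc, CDX, DML]).

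- Blowing up a point away from $\zeta$ changes $I^\sharp(W,\zeta)$ at most by a sign.
- If $S$ is an embedded sphere with $S^2=-1$ and $\zeta\cdot S$ odd, then $I^\sharp(W,\zeta)=0$.
- If $S$ is an embedded sphere with $S^2=-2$ and $\zeta\cdot S$ odd, then $I^\sharp(W,\zeta+S)=\pm I^\sharp(W,\zeta)$.

**(G4) Connected sums and basic values** ([KM1, §5], [Sc, §§1, 7]). The complex of a connected sum is homotopy equivalent to the tensor product of the complexes. Over a field, the dimension is independent of orientation. For a rational homology sphere $Y$, the Euler characteristic is $|H_1(Y)|$. For lens spaces, $S^3$ included, $I^\sharp(Y;\mathbb Z)$ is free of rank $|H_1(Y)|$. It is $\mathbb Z^2$ for $S^1\times S^2$ with the trivial bundle, and for $\mathbb{RP}^3$ with either bundle.

**(G5) The 3-torus** ([Fr, Lemma 4], [Do, §7.3], [LY, proof of Proposition 8.1]). Floer's group $I(T^3,S^1;\mathbb Z)$ is free on the relative invariants $x$ and $y$ of $T^2\times D^2$ with bundles $\mathrm{pt}\times D^2$ and $\mathrm{pt}\times D^2+T^2\times0$. With 2 inverted, the operator $\mu(\mathrm{pt})$ is defined for nontrivial admissible bundles. It can be moved between the ends of a connected cobordism, and $\mu(\mathrm{pt})y=\pm2x$. Also, $I(Y\#T^3,\omega+S^1)$ consists of two copies of $I^\sharp(Y,\omega)$, compatibly with cobordism maps [Sc, §7].

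Theorem A uses only (G1)–(G4). Theorem B(b), and nothing else, also uses one computation from [GM], stated in §7.

Write $\operatorname{rk}f=\ell(\operatorname{im}f)$. In an exact triangle $A\xrightarrow{f}B\to C\to A$,
$$2\operatorname{rk}f=\ell A+\ell B-\ell C.\tag{2}$$

**Lemma 2.1.**

*(a) The trace of $(-2)$-surgery on a small unknot in $Y\setminus\omega$, with bundle $\omega\times I$ plus the cocore, induces an injective map.*

*(b) If $W$ contains a sphere $S$ with $S^2=1$ and $\zeta\cdot S$ even, then $I^\sharp(W,\zeta)=0$.*

*(c) If $W\setminus\zeta$ contains two spheres meeting transversely in one point, one of them of square zero, then $I^\sharp(W,\zeta)=0$.*

*Proof.* Let $h=\ell I^\sharp(Y,\omega)$. By (G4), summing with $\mathbb{RP}^3$ doubles the length, for either bundle. The triangle for the $(-2)$-framed unknot has lengths $h,2h,h$, so (2) gives (a).

Apply (G2) to the $(+1)$-framed unknot, with $\omega+\mu$ in place of $\omega$. The lengths are $h,h,2h$, so the first map vanishes. After capping off the meridians, its bundle is equivalent to $\omega\times I$ by (G1). Thus $((Y\times I)\#\mathbb{CP}^2,\omega\times I)$ induces zero. In (b), make $\zeta$ disjoint from $S$. Then $(W,\zeta)$ factors through this cobordism.

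In (c), a neighbourhood of the two spheres is a punctured $S^2$-bundle over $S^2$. After one blow-up it is a punctured $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$. Now apply (G3) and (b). ∎

## 3. Relations between filling maps

Let $\Lambda=H_1(\partial M;\mathbb Z)$. We use primitive vectors to denote their slopes. Orient $\Lambda$ so that, when $\det(w,v)=1$, the framing $w+v$ of $K_v$ is one greater than the framing $w$.

Choose a collar of $\partial M$ that misses $\omega$ and the base point, and let $M_0$ be the closure of its complement. Then $Y_a=M_0\cup H_a$, where $H_a$ is a solid torus. For each $P\in\Lambda/2\Lambda$, fix a curve $\gamma_P$ in the collar representing $P$, with $\gamma_0$ empty. Put
$$V_P(a)=I^\sharp(Y_a,\omega+\gamma_P).$$

The curves $\gamma_P$ and $\gamma_{P+a}$ are joined by a surface in $H_a\times I$. It is unique up to mod 2 homology, because $H_2(H_a;\mathbb F_2)=0$. By (G1) it induces an isomorphism, canonical up to sign, which we use to identify
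$$V_P(a)=V_{P+a}(a).\tag{3}$$
The two resulting modules have lengths $d_0(a)$ and $d_1(a)$. Set $D(a)=d_0(a)+d_1(a)$.

If $|\det(a,b)|=1$, let $W_{ab}:Y_a\to Y_b$ be the 2-handle cobordism. It is the union of $M_0\times I$ and a 4-ball $B_{ab}$. The core and cocore are disjoint from $M\times I$. Define
$$F^P_{ab}=I^\sharp\big(W_{ab},(\omega+\gamma_P)\times I\big):V_P(a)\to V_P(b).$$

Call $(a,b,c)$ a *triad* if $\det(a,c)=1$ and $b=a+c$. Then $(b,c,-a)$ is also a triad, so the notion is cyclically symmetric on slopes.

**Proposition 3.1.** *The following hold for every $P$.*

**(R1)** *For a triad $(a,b,c)$, the maps $F^P_{ab}$, $F^{P+b}_{bc}$, $F^{P+a}_{ca}$ form an exact triangle.*

**(R2)** *For a triad $(a,b,c)$, we have $F^P_{bc}F^P_{ab}=\pm F^P_{ac}$.*

**(R3)** *If $\det(a,b)=1$ and $a+c=2b$, then $F^{P+b}_{bc}F^P_{ab}=\pm F^{P+a+b}_{bc}F^{P+a}_{ab}$.*

**(R4)** *If $|\det(a,b)|=|\det(b,c)|=1$, then $F^P_{bc}F^P_{ab}F^P_{ba}=0$ and $F^P_{ab}F^P_{ba}F^P_{cb}=0$.*

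*Proof.* Apply (G2) to $K_a$ with framing $b$ and bundle $\omega+\gamma_{P+a}$. Its bundles and those in (R1) all equal $\omega\times I$ on $M_0\times I$. After the identifications (3) they have the same boundaries, so they are homologous in the remaining 4-balls. This proves (R1).

In $W_{bc}\circ W_{ab}$, the first cocore and the second core form a sphere $S$, and $B_{ab}\cup B_{bc}$ is a disc bundle over $S$. The square of $S$ is $-1$ in (R2), is $-2$ in (R3), and is $0$ when $c=\pm a$.

For a triad, blowing down $S$ gives $W_{ac}$. This proves (R2).

In (R3), the two sides have the same source and target, since $a\equiv c$ mod 2. Their bundles differ by a cycle in the disc bundle, hence by $0$ or $[S]$. The bundle on the left meets $S$ an odd number of times. Indeed, the only intersections come from the identification $V_P(b)=V_{P+b}(b)$, which contributes a meridian disc of $H_b$ mod 2. So (G1) and (G3) give (R3).

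Each composite in (R4) contains two such spheres, one of square zero. They meet once, at the centre of the middle handle, and both miss the bundle surface. Apply Lemma 2.1(c). ∎

## 4. The slopes adjacent to a fixed slope

Let $X=\bigoplus_{n\in\mathbb Z}X_n$ be a graded $R[s,t]$-module, with $s,t$ of degree one and each $X_n$ of finite length. Denote by $H^0_n(X),H^1_n(X),H^2_n(X)$ the cohomology of the Koszul complex
$$X_{n-1}\xrightarrow{\;x\mapsto(sx,\,tx)\;}X_n\oplus X_n\xrightarrow{\;(y,z)\mapsto ty-sz\;}X_{n+1}.$$
Taking Euler characteristics gives
$$\ell X_{n-1}-2\ell X_n+\ell X_{n+1}=\ell H^0_n-\ell H^1_n+\ell H^2_n.\tag{4}$$

**Lemma 4.1.** *Suppose that $H^1_n(X)=0$ and $\ell H^0_n(X)=\ell H^2_n(X)=\sigma_n$ for all $n$, with only finitely many $\sigma_n$ nonzero. Then there is an integer $r\ge0$ such that*
$$\ell X_n=r+\sum_j\sigma_j|n-j|\quad\text{for all }n.$$
*Moreover, $\ell\ker(s|X_n)+\ell\ker(t|X_n)\le r$ for all large $n$.*

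*Proof.* Let $A\subset X$ be the submodule of elements killed both by a power of $s$ and by a power of $t$.

We claim that if $y$ is homogeneous and $t^jy=0$, then $y=sx$ for some $x$ with $t^jx=0$. This is trivial for $j=0$. For $j>0$, induction gives $ty=sz$ with $t^{j-1}z=0$. Since $H^1(X)=0$, there is an $x$ with $sx=y$ and $tx=z$, which proves the claim.

Thus $s$ is surjective on $A$, and by symmetry so is $t$. In particular $H^2(A)=0$. If $sx$ and $tx$ lie in $A$, then so does $x$. Hence $H^1(A)=0$ and $H^0(A)=H^0(X)$.

Every nonzero homogeneous element of $A$ has a nonzero monomial multiple killed by both $s$ and $t$. So $A_n=0$ for large $n$, and (4) gives
$$\ell A_n=\sum_j\sigma_j\max(j-n,0).$$
By the long exact sequence, $X'=X/A$ has $H^0(X')=H^1(X')=0$ and $H^2(X')=H^2(X)$.

So far we have used only the hypotheses on $H^0$ and $H^1$. The functor $\operatorname{Hom}_R(-,R)$ is an exact, length-preserving duality on modules of finite length. It reverses the grading and interchanges $H^0$ and $H^2$. Apply the argument above to the graded dual of $X'$, and dualize back. We obtain an exact sequence
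$$0\to C\to X'\to B\to0$$
in which $s$ and $t$ are injective on $B$, all Koszul cohomology of $C$ vanishes, and
$$\ell B_n=\sum_j\sigma_j\max(n-j,0).$$
By (4), $\ell C_n$ is an affine function of $n\in\mathbb Z$. It is nonnegative, so it is a constant $r$. Adding the lengths of $A_n$, $B_n$ and $C_n$ gives the formula.

For large $n$ we have $X_n=X'_n$ and $X_{n+1}=X'_{n+1}$. The kernels of $s$ and $t$ on $X_n$ then lie in $C_n$. They intersect trivially because $H^0(X')=0$. ∎

Now fix $v,w\in\Lambda$ with $\det(w,v)=1$, and put $w_n=w+nv$. Then $(w_n,w_{n+1},v)$ is a triad. By (R2), $\operatorname{rk}F^P_{vw_n}$ is nonincreasing in $n$. Define
$$k_0=\lim_{n\to\infty}\big(\operatorname{rk}F^0_{vw_n}+\operatorname{rk}F^v_{vw_n}\big),\qquad k_1=\lim_{n\to\infty}\big(\operatorname{rk}F^w_{vw_n}+\operatorname{rk}F^{w+v}_{vw_n}\big).$$

**Proposition 4.2.** *There are integers $r\ge0$, $\sigma\geq 0$ and $\tau$ such that, for all large $n$,*
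$$D(w_n)=r+\sigma n-\tau,\qquad D(w_{-n})=r+\sigma n+\tau.$$
*They satisfy $2d_\epsilon(v)=\sigma+2k_\epsilon$ and $k_0+k_1\le r$.*

*Proof.* By (3), up to the order of the summands,
$$X_n:=V_0(w_n)\oplus V_v(w_n)=V_w(w_n)\oplus V_{w+v}(w_n).$$
Using $W_{w_nw_{n+1}}$, define maps $X_n\to X_{n+1}$ by
$$s=F^0\oplus F^v,\qquad t=F^w\oplus F^{w+v}.$$

By (R3), $ts=\pm st$ on each summand of $X_n$. The map $s$ sends the two summands into different summands. We can therefore arrange $ts=st$ by changing the signs of $t$ on the summands of $X_1,X_2,\dots$ successively, and then on those of $X_{-1},X_{-2},\dots$. This changes no kernel or image.

Let $E=V_0(v)\oplus V_v(v)$, which has length $2d_0(v)$. Let $f_n:E\to X_n$ and $g_n:X_n\to E$ be the maps $F^0\oplus F^v$ for $W_{vw_n}$ and $W_{w_nv}$. By (R1),
$$\ker(t|X_n)=\operatorname{im}f_n,\qquad tX_{n-1}=\ker g_n.$$
Put $\kappa_n=\operatorname{rk}f_n$. By (R1) and (2),
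$$\ell X_{n+1}-\ell X_n=2d_0(v)-2\kappa_n.\tag{5}$$
By (R2), $sf_n=f_{n+1}$ and $g_{n+1}s=g_n$, up to signs on summands. Consequently:

(i) $s$ maps $\ker(t|X_{n-1})$ onto $\ker(t|X_n)$;

(ii) if $sz\in\operatorname{im}t$, then $z\in\operatorname{im}t$.

Suppose $ty=sz$. By (ii), $z=tx'$ for some $x'$. Then $t(y-sx')=0$, so (i) gives $y-sx'=sx''$ with $tx''=0$. The element $x=x'+x''$ satisfies $sx=y$ and $tx=z$. Hence $H^1(X)=0$.

By (i), $\ell H^0_n(X)=\kappa_{n-1}-\kappa_n$; call this number $\sigma_n$. By (4) and (5), also $\ell H^2_n(X)=\sigma_n$. The sequence $\kappa_n$ is monotone and bounded, so only finitely many $\sigma_n$ are nonzero.

Lemma 4.1 now gives the formulas for $D(w_{\pm n})$, with $\sigma=\sum\sigma_j$ and $\tau=\sum j\sigma_j$. For large $n$, (5) reads $\sigma=2d_0(v)-2k_0$. The triangles containing $s$ give in the same way $\ell\ker(s|X_n)=k_1$ and $\sigma=2d_1(v)-2k_1$. The last assertion of Lemma 4.1 gives $k_0+k_1\le r$. ∎

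## 5. Proof of Theorem A

For $\det(a,b)=1$, let $[a,b]$ be the cone $\mathbb R_{\ge0}a+\mathbb R_{\ge0}b$. Its *left* and *right children* are $[a,a+b]$ and $[a+b,b]$. Every primitive vector in $[a,b]$ is a generator of some descendant.

Write $F_{ab}=\bigoplus_PF^P_{ab}$, summed over all four $P$. Identities between these maps are understood up to signs on summands. Put $\rho[a,b]=\operatorname{rk}F_{ba}$. By (R1) and (2),
$$D(a+b)=D(a)+D(b)-\rho[a,b].\tag{6}$$
For $c=a+b$, (R2) gives
$$F_{ab}=F_{cb}F_{ac},\qquad F_{ca}=F_{ba}F_{cb},\qquad F_{bc}=F_{ac}F_{ba}.\tag{7}$$
So $\rho$ does not increase on passing to a child. In particular, if $\rho[a,b]=0$, then $D$ agrees with a linear function on all primitive vectors of $[a,b]$.

**Lemma 5.1.** *Let $I'$ and $J$ be descendants of a cone $I$, with $I'\cap J=\{0\}$. If $\rho(I')=\rho(I)$, then $\rho(J)=0$.*

*Proof.* Subdivide $I=[a,b]$, by repeatedly replacing a cone with its children, until $I'$ and $J$ are both cells. Let $a=x_0,\dots,x_m=b$ be the generators in order. Then $I'=[x_i,x_{i+1}]$ and $J=[x_j,x_{j+1}]$ with $|i-j|\ge2$. Put
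$$\phi=F_{ba},\qquad\phi_k=F_{x_kx_{k+1}},\qquad A_k=\phi_{k-1}\cdots\phi_0,\qquad B_k=\phi_{m-1}\cdots\phi_{k+1}.$$
Induction on the number of subdivisions, using (7), shows that $F_{x_{k+1}x_k}=A_k\phi B_k$ for every $k$.

By hypothesis $\operatorname{rk}(A_i\phi B_i)=\operatorname{rk}\phi$. Hence $\operatorname{im}(\phi B_i)=\operatorname{im}\phi$, and $A_i$ is injective on $\operatorname{im}\phi$.

If $j\ge i+2$, then $A_j\phi B_i$ factors through $\phi_{i+1}\phi_iF_{x_{i+1}x_i}$, which vanishes by (R4). So $A_j\phi=0$.

If $j\le i-2$, then $A_i\phi B_j$ factors through $F_{x_{i+1}x_i}\phi_i\phi_{i-1}$, which also vanishes by (R4). So $\phi B_j=0$.

In either case $A_j\phi B_j=0$. ∎

Call a cone *tame* if $D$ agrees with a linear function on the primitive vectors in its interior.

**Lemma 5.2.** *The plane $\Lambda\otimes\mathbb R$ has a finite subdivision into tame cones.*

*Proof.* Start from the four quadrants of a basis. Children of tame cones are tame. By König's lemma, it suffices to exclude an infinite sequence $I_0\supset I_1\supset\cdots$ of non-tame cones, each a child of the previous one.

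After discarding finitely many terms, $\rho(I_k)$ is a constant $\rho$. It is positive because the cones are not tame. Let $J_k$ be the child of $I_k$ other than $I_{k+1}$.

*Case 1: the left/right choices are eventually constant.* After reindexing, $I_k$ has generators $v$ and $u+kv$, and $J_k$ has generators $u+kv$ and $u+(k+1)v$. Since $J_k\cap I_{k+2}=\{0\}$, Lemma 5.1 shows that $D$ is linear on each $J_k$. By (6), $D(u+kv)$ is affine in $k$, so these linear functions coincide. The $J_k$ cover the interior of $I_0$. So $I_0$ is tame, a contradiction.

*Case 2: the choices are not eventually constant.* Every generator is eventually dropped, so each $J_k$ meets some later $I_l$ only at $0$. Thus $\rho(J_k)=0$ for all $k$.

At some point a left choice is followed by a right choice. Say $I_k=[a,b]$, and put $v=a+b$ and $w_n=a+nv$. For some $m\ge2$ the sequence continues
$$[w_0,v],\ [w_1,v],\ \dots,\ [w_{m-1},v],\ [w_{m-1},w_m].$$
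The cones $[v,b]$ and $[w_m,v]$ are among the $J_l$, so $D$ is linear on each. For $n\ge m$, (6) gives
$$D(w_n)=D(a)+nD(v)-m\rho,\qquad D(w_{-n})=D(b+(n-1)v)=D(b)+(n-1)D(v).$$
Adding these and using (6) again,
$$D(w_n)+D(w_{-n})=2nD(v)-(m-1)\rho.$$
The constant term is negative. By Proposition 4.2 it equals $2r\ge0$, a contradiction. ∎

*Proof of Theorem A.* Fix a subdivision as in Lemma 5.2. Let $v$ be any primitive vector, and use the notation of Proposition 4.2, writing $r_v$ for $r$.

Let $L_+$ and $L_-$ be the linear functions giving $D$ next to the ray through $v$, on the sides $\det(\cdot,v)>0$ and $\det(\cdot,v)<0$. They coincide if $v$ is interior to a cone. Evaluating on $w+nv$ and $-w+nv$ for large $n$ gives
$$L_+(v)=L_-(v)=\sigma,\qquad L_+-L_-=2r_v\det(\cdot,v).$$
So the linear pieces form a continuous even function $N$ on the plane, with $N(v)=\sigma$. Also, $r_v$ depends only on the slope, and it vanishes for all but finitely many slopes.

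Consider $N-\sum r_v|\det(\cdot,v)|$, with one term for each slope. This function has the same linear expression on both sides of every ray. It is therefore linear, and since it is even, it is zero.

Put $m_v=r_v/2$ and $e_\epsilon(v)=k_\epsilon/2$. Proposition 4.2 gives the formula and the inequality of Theorem A. It remains to show that these numbers are integers.

For large $|n|$ we have $m_{w_n}=0$, so $d_0(w_n)=d_1(w_n)=D(w_n)/2$. By (R1) and (2), the two ranks whose sum defines $k_0$ are then equal, and likewise for $k_1$. Hence, for large $n$,
$$e_0(v)=\operatorname{rk}F^0_{vw_n}=\operatorname{rk}F^v_{vw_n},\qquad e_1(v)=\operatorname{rk}F^w_{vw_n}=\operatorname{rk}F^{w+v}_{vw_n}.\tag{8}$$

Finally, take $n$ large and even, and follow $t$ from a summand of $X_{-n}$ to a summand of $X_n$. By (2), each of the $2n$ steps changes the length by $d_0(v)$ mod 2. So $D(w_n)/2+D(w_{-n})/2=r_v+\sigma n$ is even, and $r_v$ is even. ∎

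## 6. Adjunction when 2 is invertible

For a framed link $L\subset Y\setminus\omega$, let
$$G_L:I^\sharp(Y_L,\omega)\to I^\sharp(Y,\omega)$$
be induced by the reversed surgery trace, with bundle $\omega\times I$. Call a framed knot $K$ *full* if $G_K$ is surjective.

By (G2), the framing $n+1$ is full if and only if the trace of $n$-surgery, with bundle $\omega\times I$ plus the cocore, induces zero. In the notation of §4, this map is $F^v_{vw_n}$.

The next lemma holds for every $R$. It is a variant of the connected sum argument of [BS1, Lemma 5.2].

**Lemma 6.1.** *Let $K$ be a band sum of disjoint framed knots $K_1$ and $K_2$, with the knots and band disjoint from $\omega$. Give $K$ the framing obtained by the handle slide. If $K_1$ is full in $Y$ and $K_2$ is full in $Y_{K_1}$, then $K$ is full in $Y$.*

*Proof.* The map $G_{K_1\cup K_2}$ is a composite of two surjections. The handle slide identifies the traces of $K_1\cup K_2$ and $K\cup K_2$, relative to $Y$ and $\omega\times I$. Thus $G_{K\cup K_2}$ is surjective. Its image lies in that of $G_K$. ∎

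For the rest of this section, 2 is invertible in $R$. Over a field the following lemma is a consequence of [LY, Proposition 8.1], where the idea is credited to Baldwin.

**Lemma 6.2.** *Let $T\subset W$ be an embedded torus with $T^2=0$ and $\zeta\cdot T$ odd. If $I^\sharp(W,\zeta+T)=0$, then $I^\sharp(W,\zeta)=0$.*

*Proof.* Make $\zeta$ meet $T$ once, and pass to the groups $I(\,\cdot\,\#T^3)$. Removing a neighbourhood of $T$ gives a cobordism with an extra incoming end $(T^3,S^1)$. Let $\Phi$ be its map. The maps for $\zeta$ and $\zeta+T$ are $\Phi(\cdot\otimes x)$ and $\Phi(\cdot\otimes y)$. By (G5),
$$2\,\Phi(\cdot\otimes x)=\pm\mu(\mathrm{pt})\,\Phi(\cdot\otimes y)=0.\qquad∎$$

**Lemma 6.3.** *If $K\subset Y$ bounds a Seifert surface of genus $g\ge1$ disjoint from $\omega$, then $K$ with framing $2g$ is full.*

*Proof.* Let $g=1$. Let $(W,\zeta)$ be the trace of $1$-surgery, with $\zeta$ equal to $\omega\times I$ plus the cocore. The capped Seifert surface is a torus of square 1 meeting $\zeta$ once. Blow up a point of this torus away from $\zeta$. Let $T$ be the proper transform and $S$ the exceptional sphere. Then $T^2=0$, and both $\zeta\cdot T$ and $(\zeta+T)\cdot S$ are odd. By (G3) and Lemma 6.2, $I^\sharp(W,\zeta)=0$. So the framing 2 is full.

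Now induct on $g$, for all $(Y,\omega)$ at once. Removing a band cuts the Seifert surface into disjoint surfaces of genera $g-1$ and $1$, with boundaries $K_1$ and $K_2$. Give these knots the framings $2g-2$ and $2$. The first is full by induction. The second still bounds its genus-one surface in $Y_{K_1}$, so it is full there. Their linking number is zero, so the band sum has framing $2g$. Apply Lemma 6.1. ∎

**Proposition 6.4.** *Let $\Sigma\subset W$ be a closed connected oriented surface of genus $g\ge1$. Then $I^\sharp(W,\zeta)=0$ in each of the following cases:*

*(a) $\zeta\cdot\Sigma$ is odd and $\Sigma^2\ge2g-1$;*

*(b) $\zeta\cdot\Sigma$ is even and $\Sigma^2\ge2g+1$.*

*Proof.* (a) Blow up until $\Sigma^2=2g-1$, and make $\zeta$ meet $\Sigma$ once. Let $(Y,\omega)$ be the incoming end, and join it to $\Sigma$ by a generic arc. Then $W$ factors through the boundary connected sum of $Y\times I$ with a tubular neighbourhood of $\Sigma$. The bundle there is $\omega\times I$ plus one normal disc.

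This piece consists of $2g$ one-handles followed by one two-handle. The attaching circle in $Y\#^{2g}(S^1\times S^2)$ bounds a genus $g$ surface disjoint from $\omega$, and its framing is $2g-1$. The normal disc is the cocore. By Lemma 6.3, the two-handle induces zero.

(b) Follow $W$ by the cobordism of Lemma 2.1(a), and tube $\Sigma$ to the sphere of square $-2$ in that cobordism. The resulting surface satisfies (a), so the composite map is zero. The second map is injective, so the first is zero. ∎

*Proof of Theorem B(a).* Suppose $v$ is not the rational longitude. Choose an oriented properly embedded surface $S\subset M_0$, without closed components, whose boundary consists of coherently oriented copies of the rational longitude. We may write $[\partial S]=kw+jv$ with $k>0$.

Consider $W_{vw_n}=(M_0\times I)\cup B_{vw_n}$ for large $n$, and put $m=kn-j$. Then $[\partial S]=kw_n-mv$. So $\partial S\times\{1/2\}$ is a $(k,\pm m)$ torus link in the 3-sphere $\partial B_{vw_n}$. Cap it off in the ball with its standard Seifert surface, which is connected and has Euler characteristic $k+m-km$. This gives a closed connected surface $\Sigma_n$.

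Pushing off in the $I$ direction shows that $\Sigma_n^2=\pm km$. The surface runs algebraically $k$ times over the handle, so its square increases by $k^2$ when $n$ increases by one. The sign is therefore positive, and
$$\Sigma_n^2+\chi(\Sigma_n)=\chi(S)+k+m\longrightarrow\infty.$$
Add a trivial handle to $\Sigma_n$ if its genus is zero. For large $n$ we then have $\Sigma_n^2\ge2g(\Sigma_n)+1$. By Proposition 6.4, every $F^P_{vw_n}$ vanishes. By (8), $e_0(v)=e_1(v)=0$. ∎

*Proof of Theorem C.* By Proposition 6.4(a), we may assume that $\zeta\cdot\Sigma$ is even. Blow up until $\Sigma^2=n:=2g-1$, make $\zeta$ disjoint from $\Sigma$, and factor $W$ as in that proposition.

Let $v$ and $w$ be the meridian and Seifert longitude of the attaching circle. The two-handle map is now $F^0_{vw_n}$. Since $n\ge1$, none of $v,w_n,w_{n+1}$ is the rational longitude. By Theorem B(a), $d_0=d_1$ at all three slopes. So (2) gives $\operatorname{rk}F^0_{vw_n}=\operatorname{rk}F^v_{vw_n}$, and the latter is zero by Lemma 6.3. ∎

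## 7. Characteristic two

Let $Z$ be the result of $(-4)$-surgery on the left-handed trefoil. By [GM, Theorems 1.3 and 1.10],
$$\dim I^\sharp(Z;\mathbb F_2)=6.\tag{9}$$
The authors of [GM] note that their results rely on work that was forthcoming when they wrote. We use (9) only in this section.

*Proof of Theorem B(b).* Let $K\subset Y\setminus\omega$ be null-homologous mod 2, with meridian $v$. Then $d_0(v)=d_1(v)$, so $e_0(v)=e_1(v)$. By (8) and the monotonicity of $\operatorname{rk}F^v_{vw_n}$, it suffices to show that $K$ has a full framing.

*Step 1: a model knot.* View $S^1\times S^2$ as the mapping torus of a rotation by $\pi$, and let $J$ be a regular Seifert fibre. Its exterior $Q$ is the Seifert space over a disc with two singular fibres of order 2. The meridian $\alpha$ of $J$ is the rational longitude of $Q$. With $\omega$ empty, Theorem A gives $2=\|\alpha\|+2e_0(\alpha)$.

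Suppose $e_0(\alpha)\ne0$. Then $\|\alpha\|=0$, so $m_\beta=0$ for every $\beta\ne\alpha$. For such $\beta$, both $\dim I^\sharp$ and $|H_1|$ of the filling are fixed multiples of $\Delta(\alpha,\beta)$, so their ratio is constant.

One filling of $Q$ is $\mathbb{RP}^3\#\mathbb{RP}^3$, with ratio 1. Another, up to orientation, is $Z$, which is Seifert fibred over $S^2(2,2,3)$ by [Mo]. Its ratio is $6/4$ by (9). This contradiction shows that $e_0(\alpha)=0$.

So all large framings of $J$ are full. By (G4) and (2), the same holds for $J\subset Y\#(S^1\times S^2)$, with any $\omega\subset Y$.

*Step 2: two special cases.* Suppose $K$ bounds a Möbius band disjoint from $\omega$. The trace of $n$-surgery contains an $\mathbb{RP}^2$ that misses $\omega\times I$ and meets the cocore once. Its neighbourhood consists of a ball, a one-handle, and a two-handle attached along $J$ with framing $n+c$, where $c$ is independent of $n$ [GS, §6.2]. Factor the trace as in Proposition 6.4(a). By Step 1, $F^v_{vw_n}=0$ for large $n$, so $K$ has a full framing.

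Suppose instead that $K$ bounds a disc meeting $\omega$ once. The trace of $1$-surgery contains a sphere of square 1 that meets $\omega\times I$ once and the cocore once. By Lemma 2.1(b), the framing 2 is full.

*Step 3: the general case.* The knot $K$ bounds a connected embedded surface, possibly non-orientable, transverse to $\omega$. Take its boundary sum with a small unknotted Möbius band; this does not change the knot type. The surface is now an iterated boundary sum of Möbius bands missing $\omega$ and discs meeting $\omega$ once. Induct on the number of pieces, for all $(Y,\omega)$ at once, using Step 2 and Lemma 6.1 as in the proof of Lemma 6.3. ∎

## 8. Proofs of the corollaries

*Proof of Corollary D.* For a knot in $S^3$ we have $d_0(\infty)=1$, so $\|\infty\|=1$. Hence exactly one slope $\nu\ne\infty$ has $m_\nu\ne0$. It is an integer, and $m_\nu=1$. Theorem A becomes (1), with $r:=r_{\mathbb K}(K)=m_\infty$ and $\nu^\sharp_{\mathbb K}(K)=\nu$. Only the slope $\nu$ can be exceptional.

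By Theorem B(a), no nonzero slope is exceptional. By [LY, Theorem 1.1], the slope $\nu$ is exceptional whenever it is even. This proves part 1.

Suppose $K$ bounds a surface of genus $g\ge1$ in $B^4$, and let $n=2g-1$. By Theorem C, the trace of $n$-surgery induces zero. Then (1) and (2) give $|n+1-\nu|=|n-\nu|+1$, so $\nu\le n$. Mirroring $K$ changes the sign of $\nu$. This proves part 2.

For part 3, the Euler characteristics of large positive and negative surgeries give $r\ge|\nu|$. A lens space surgery of slope $p/q>0$ gives $qr=p-|p-q\nu|\le q\nu$. So $r=\nu$.

Over $\mathbb C$, both invariants of such a knot equal $2g(K)-1$ [BS1, Theorem 1.18]. The universal coefficient theorem at slope $-1$ gives $2\nu+1\ge4g(K)-1$. Together with the genus bound above, this gives $\nu=2g(K)-1$. The dimension of every surgery is therefore the same in all characteristics other than 2, so there is no odd torsion. ∎

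*Proof of Corollary E.* Represent the difference of two bundles by a knot $K\subset Y$. Its meridian is not the rational longitude of its exterior. By Theorems A and B(a), the two bundles give equal lengths over $\mathbb Q$ and over $\mathbb Z/p^k$, for every odd prime $p$ and every $k\geq 1$.

If the integral group has rank $b$ and $p$-primary torsion $\bigoplus_i\mathbb Z/p^{a_i}$, then the length over $\mathbb Z/p^k$ is $kb+2\sum_i\min(k,a_i)$. These numbers determine $b$ and the $a_i$. ∎

*Proof of Corollary F.* Let $\lambda$ be the rational longitude, so that $|H_1(Y_\alpha)|=c\,\Delta(\alpha,\lambda)$ for a constant $c>0$. Represent the slopes $\alpha\ne\lambda$ by the rational points $x$ of the line $\det(x,\lambda)=1$.

On this line, $\|x\|$ is convex and piecewise linear, and it is either constant or proper. Its break points are exactly the slopes $\beta\neq\lambda$ with $m_\beta>0$. By the Euler characteristic, $\|x\|\ge c$ at every nonexceptional rational point, and hence everywhere.

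The equality $\dim I^\sharp(Y_\alpha)=|H_1(Y_\alpha)|$ holds exactly when $\|x\|=c$ and $e_0(\alpha)=0$. The set where $\|x\|=c$ is empty, the whole line, or a closed interval with rational endpoints. Its interior contains no break point, hence no exceptional slope. If the characteristic is not 2, its endpoints are nonexceptional by Theorem B(a). ∎

Two questions of [LY] are not settled here: whether $r_{\mathbb K}$ and $\nu^\sharp_{\mathbb K}$ agree with their complex versions for all knots when $\operatorname{char}\mathbb K\ne2$, and whether the trivial bundle always gives the larger group at the exceptional slope. In characteristic other than 2, Corollary D reduces the second question to the case $\nu^\sharp_{\mathbb K}=0$.
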